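\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Sp}{\mathcal S}
\newcommand{\E}{\mathcal E_D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Large-time behavior of mean-field self-attention dynamics:\\ non-convergence, convergence and energy maximizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Self-attention with layer normalization, a symmetric interaction matrix $D$ and value matrix $V=\pm D$ is a gradient flow of an analytic interaction energy on the sphere. Every finite particle system of this type converges for large times. For general measures, Burger, Kabri, Korolev, Roith and Weigand proved convergence along subsequences. We show that convergence of the whole trajectory is false. It fails already in the standard attractive model $V=D=\beta\Id$: for every $\beta>0$ and every dimension $n\ge7$ there is an initial probability density whose limit set is a circle of stationary measures. For a generic indefinite matrix in dimension three and $V=-D$, it fails for generic even initial measures of low energy.

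In the positive direction, for singular positive semi-definite $D$ and $V=-D$ we determine exactly which trajectories converge to a minimizer, and we identify the limit. We also find all maximizers of the energy for every symmetric $D$.

\medskip\noindent\textbf{Keywords:} self-attention dynamics, gradient flows, limit sets, equiangular lines, interaction energies
\end{abstract}

\section{Introduction}

The tokens in a deep transformer can be modeled as interacting particles, with depth as time and with layer normalization confining them to the unit sphere $\Sp\subset\R^n$ \cite{SABP,GLPR}. If the interaction matrix $D$ is symmetric and the value matrix is $V=\pm D$, the token distribution solves
\begin{equation}\label{eq:flow}
\partial_t\mu_t+\nabla_{\Sp}\cdot(\mu_t\mathsf V[\mu_t])=0,\qquad
\mathsf V[\mu]=\pm\nabla_{\Sp}\log U_\mu,\qquad
U_\mu(x)=\int_{\Sp}e^{x\cdot Dy}\dd\mu(y).
\end{equation}
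The energy $\E(\mu)=\int U_\mu\dd\mu$ increases for $V=D$ and decreases for $V=-D$. Burger, Kabri, Korolev, Roith and Weigand \cite{BKKRW} proved that \eqref{eq:flow} is a gradient flow for a transport distance with non-local mobility. They deduced that every solution approaches a stationary measure along a sequence of times \cite[Corollary~2.11]{BKKRW}. They also described the minimizers and maximizers of $\E$, with two exceptions. The first, the minimizer for positive definite $D$, has since been identified in \cite{KBKKR}. The second concerns the maximizers for indefinite $D$ whose eigenvalue of largest modulus is negative.

It is natural to ask whether the whole trajectory converges. For finitely many tokens it does, by {\L}ojasiewicz's theorem \cite{Loj,GLPR}; see \cite{KY} for the selection of the limit by the spectrum of $D$. For densities there are positive results in the isotropic case. Chen, Lin, Polyanskiy and Rigollet \cite{CLPR} prove clustering in an attractive model for $L^2$ densities with non-zero mean and small $\beta$. They also show that the {\L}ojasiewicz inequality fails in general for measures, which leaves the question of convergence open. Lin and Rigollet \cite{LR} prove convergence to the uniform measure for the repulsive flow without softmax normalization and for $L^p$ densities, $p>1$. Rotating and chaotic behavior has been reported when the gradient structure is broken \cite{Rot,MJ}, and non-convergent gradient flows of smooth non-analytic functions are classical \cite{PdM}. We know of no earlier non-convergent solution of \eqref{eq:flow}.

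We answer the question in the negative and complete the classification of maximizers. The results depend on $D$ as follows.
\begin{itemize}
\item If $D=\beta\Id$ with $\beta\neq0$ and $n\ge7$, there are non-convergent trajectories for both signs of $V$. For $V=D$ the initial measure can be taken absolutely continuous (Theorem~\ref{thm:iso}).
\item If $D$ has three distinct non-zero eigenvalues that are not all of one sign, there are non-convergent trajectories for $V=-D$. For $n=3$ they are generic among even measures of low energy (Theorem~\ref{thm:generic}).
\item If $D$ is positive semi-definite and singular and $V=-D$, a trajectory converges to a minimizer if and only if its initial measure does not charge the range of $D$ (Theorem~\ref{thm:psd}).
\item For every symmetric $D$, the maximal energy is $\max\{e^{\lambda_{\max}},\cosh\lambda_{\min}\}$. For $D\ne0$ it is attained only by one cluster or by two antipodal clusters (Theorem~\ref{thm:max}).
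\end{itemize}
The first two results share a mechanism. There is a curve of stationary measures that is not generated by a symmetry. A small mass that waits near an unstable position moves the bulk a fixed distance along this curve, however small the mass is. Infinitely many such masses can act one after another.

The four results are proved in this order in Sections~\ref{sec:iso}--\ref{sec:max}. Section~\ref{sec:concl} lists what remains open, and the appendix contains a second-variation computation.

\subsection{Basic properties of the flow}

Let $W_1$ be the Wasserstein distance for the Euclidean cost; it metrizes narrow convergence on $\mathcal P(\Sp)$. The map $\mu\mapsto U_\mu$ is Lipschitz from $W_1$ to every $C^k$ space on the closed unit ball, and $U_\mu\ge e^{-\|D\|}$ there. By the usual fixed point argument \cite{Dob}, equation \eqref{eq:flow} has a unique solution $\mu_t=(X_t)_\#\mu_0$ for $t\in\R$. The characteristics $X_t(x)$ are jointly continuous in $(t,x,\mu_0)$. In particular, $\mu_0\mapsto\mu_t$ is a homeomorphism. The \emph{limit set} of $\mu_0$ is the set of narrow accumulation points of $\mu_t$ as $t\to\infty$.

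If an orthogonal map $g$ commutes with $D$ and preserves $\mu_0$, then $X_t\circ g=g\circ X_t$ by uniqueness. Hence $X_t$ preserves the fixed set of $g$.

\section{Non-convergence for multiples of the identity}\label{sec:iso}

\begin{thm}\label{thm:iso}
Let $n\ge7$ and $D=\beta\Id$ with $\beta\ne0$.
\begin{enumerate}
\item[(i)] For $V=D$ there is an initial measure with a density in $L^1(\Sp)$ whose limit set is homeomorphic to a circle.
\item[(ii)] For $V=-D$ there is a non-atomic initial measure with such a limit set.
\end{enumerate}
\end{thm}

The circle comes from the well-known one-parameter family of nine equiangular lines in $\C^3$ \cite{Zau,RBSC}. To locate the maxima of its potential we use Hermite interpolation, as in the linear programming bounds of \cite{CK}.

\subsection{A circle of stationary points}

Put $d=n-6$ and write $x=(z,v)\in\C^3\times\R^d$, identifying $z$ with $(z,0)$. The dot denotes the real inner product and $\langle\cdot,\cdot\rangle$ the Hermitian one. Let $\xi=e^{2\pi i/9}$ and $\omega=\xi^3$. Let $G\subset O(n)$ be the compact group generated by $O(d)$, acting on $v$, and by the maps
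\[
z\mapsto e^{it}z\ \ (t\in\R),\qquad z\mapsto(z_1,z_2,\omega z_3),\qquad z\mapsto(z_2,z_3,z_1),\qquad z\mapsto(\bar z_2,\bar z_1,\bar z_3).
\]
In this section, \emph{invariant} means $G$-invariant. For $\psi\in\R$ and $l\in\Z$ define
\[
a_\psi=\tfrac1{\sqrt2}(e^{-i\psi/6},e^{i\psi/6},0),\qquad p_l=\tfrac1{\sqrt3}(1,\xi^l,\xi^{2l}).
\]
The orbit $A_\psi=Ga_\psi$ consists of the unit circles in the nine complex lines spanned by
\[
f_{jk}=\tfrac1{\sqrt2}\big(e_j+\omega^ke^{i\psi/3}e_{j+1}\big),\qquad j,k\in\Z/3\Z,
\]
because the generators permute these lines transitively. Thus $A_\psi=A_{\psi'}$ if and only if $\psi-\psi'\in2\pi\Z$. The set $B=\Sp\cap\{z=0\}$ is another orbit. We write $\sigma_{A_\psi}$ and $\sigma_B$ for the invariant probability measures on these orbits.

The characteristics of an invariant solution preserve the following fixed sets:
\begin{itemize}
\item the sets $\{z=0\}$ and $\{v=0\}$;
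\item the great circle $\{a_\psi:\psi\in\R\}$, which is the common fixed set of $z\mapsto(\bar z_2,\bar z_1,\bar z_3)$, $z\mapsto(z_1,z_2,\omega z_3)$ and $v\mapsto-v$;
\item the set $\{z\in\C p_l\}$, which is the fixed set of $z\mapsto\xi^{-l}(z_2,z_3,\omega^lz_1)$.
\end{itemize}

Averaging over each circle shows that the potential of $\sigma_{A_\psi}$ is
\[
u_\psi(z)=\frac19\sum_{j,k}F(s_{jk}),\qquad s_{jk}=|\langle z,f_{jk}\rangle|^2,\qquad F(s)=\sum_{q\ge0}\frac{(\beta^2s/4)^q}{(q!)^2}.
\]
For $z\neq0$ we also set $\kappa_\psi(z)=z\cdot\nabla u_\psi(z)/|z|^2$.

\begin{lemma}\label{lem:lines}
\begin{enumerate}
\item[(a)] On $\{|z|=1\}$, both $u_\psi$ and $\kappa_\psi$ are maximal exactly on $A_\psi$, and their maxima do not depend on $\psi$. The spherical Hessian of $u_\psi$ is negative definite in the directions normal to $A_\psi$.
\item[(b)] The function $r\mapsto\kappa_\psi(rz)$ is non-decreasing for $r>0$. As $z\to0$, $\kappa_\psi(z)\to\beta^2/6$ uniformly in $\psi$.
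\item[(c)] With $\chi=\psi-2\pi l/3$ we have $\partial_\psi u_\psi(rp_l)=-h(r,\chi)\sin\chi$. Here $h\ge0$ is continuous, periodic in $\chi$, and positive for $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r_j=|z_j|$ and $\phi_j=\arg z_{j+1}-\arg z_j$. Then
\begin{equation}\label{eq:s}
s_{jk}=\tfrac12(r_j^2+r_{j+1}^2)+r_jr_{j+1}\cos\Big(\frac{\psi+2\pi k}3-\phi_j\Big).
\end{equation}
Summation gives $\sum s_{jk}=3|z|^2$ and $\sum s_{jk}^2=\frac32|z|^4$. The first identity and the positivity of the coefficients of $F$ prove (b).

For (a), let $|z|=1$ and let $f(s)$ be $F(s)$ or $2sF'(s)$. Then $f'''>0$ on $[0,1]$. The quadratic Hermite interpolant $P$ of $f$ at the nodes $\frac14,\frac14,1$ therefore satisfies
\[
f(s)\le P(s)-c\,(s-\tfrac14)^2(1-s)\qquad\text{on }[0,1]
\]
for some $c>0$. By the two identities, $\sum P(s_{jk})$ is independent of $z$ and $\psi$. On $A_\psi$ one $s_{jk}$ equals $1$ and the other eight equal $\frac14$. Hence
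\[
\sum f(s_{jk})\le f(1)+8f(\tfrac14)-c\sum(s_{jk}-\tfrac14)^2(1-s_{jk}).
\]
Since $\sum s_{jk}=3$, the last sum vanishes only if some $s_{jk}=1$, that is, on $A_\psi$. Near $A_\psi$ it is bounded below by a positive multiple of $\dist(z,A_\psi)^2$. This proves (a).

For (c), note that $\phi_j\equiv2\pi l/9$ modulo $2\pi/3$ at $z=rp_l$. By \eqref{eq:s},
\[
u_\psi(rp_l)=\frac13\sum_{k=0}^2f(c_k),\qquad f(c)=F\Big(\frac{r^2(1+c)}3\Big),\qquad c_k=\cos\frac{\chi+2\pi k}3.
\]
The $c_k$ are the roots of $4c^3-3c=\cos\chi$. When they are distinct, $\partial_\chi c_k=-\sin\chi\big/\big(4\prod_{k'\ne k}(c_k-c_{k'})\big)$. So the formula holds with the divided difference $h=\frac1{12}f'[c_0,c_1,c_2]$, and it extends to all $\chi$ by continuity. For $r>0$ we have $f'''>0$ and hence $h>0$.
\end{proof}

The potential of $\sigma_B$ has the form $\varphi(|v|)$, where $\varphi$ is an even power series with positive coefficients. Thus $\varphi'(r)/r$ is increasing and starts from the value $\beta^2/d$. For $\alpha\in(0,1)$ define
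\[
\nu_\psi=\alpha\sigma_{A_\psi}+(1-\alpha)\sigma_B,\qquad U_{\nu_\psi}(z,v)=\alpha u_\psi(z)+(1-\alpha)\varphi(|v|).
\]
These measures form a circle. They are stationary by Lemma~\ref{lem:lines}(a) and symmetry.

We now fix $\alpha$. Let $\kappa^*=\kappa_\psi(a_\psi)$ and $\kappa'=\max_{\psi,l}\kappa_\psi(p_l)$. No $p_l$ lies on any $A_\psi$, so $\beta^2/6\le\kappa'<\kappa^*$. We can therefore choose $\alpha$ such that
\begin{equation}\label{eq:alpha}
\begin{aligned}
\alpha\kappa'<(1-\alpha)\beta^2/d&<\alpha\kappa^* &&\text{if }V=D,\\
(1-\alpha)\varphi'(1)&<\alpha\beta^2/6 &&\text{if }V=-D.
\end{aligned}
\end{equation}
For $V=D$, this choice will keep particles near $A_\psi$ in place while particles near $p_l$ can escape to $B$.

\subsection{Confinement near the circle}

For small $\delta>0$, fix smooth invariant probability densities $\rho_A$ and $\rho_B$ supported within distance $\delta$ of $A_0$ and $B$, respectively. If $V=-D$, take $\rho_A=\sigma_{A_0}$ instead. For an invariant probability measure $\eta$, the \emph{flow of $\eta$} is the solution with
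\begin{equation}\label{eq:data}
\mu_0=\alpha\rho_A+(1-\alpha-\delta)\rho_B+\delta\eta.
\end{equation}
Its \emph{phase} is the continuous function $\psi(t)$ with $\psi(0)=0$ and $X_t(a_0)=a_{\psi(t)}$. By equivariance, $X_t(A_0)=A_{\psi(t)}$. Let $N=\Sp\cap\{|z|<2\delta\}$.

\begin{lemma}\label{lem:trap}
There are $\delta,c>0$ such that the following holds for every invariant $\eta$ and all $t\ge0$.
\begin{enumerate}
\item[(a)] $\dist(X_t(x),A_{\psi(t)})\le\delta e^{-ct}$ for $x\in\supp\rho_A$.
\item[(b)] Along characteristics, $\frac{\mathrm d}{\mathrm dt}\frac{|z|}{|v|}\le-c\frac{|z|}{|v|}$ on $N$ and on each set $\{z\in\C p_l,\ v\ne0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both claims on any interval $[0,T]$ on which $W_1(\mu_t,\nu_{\psi(t)})\le4\delta$. By invariance, they imply $W_1(\mu_t,\nu_{\psi(t)})\le3\delta$ on that interval. This bound also holds at $t=0$, so the lemma follows by continuity.

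For $z,v\ne0$ we have
\[
\frac{\mathrm d}{\mathrm dt}\log\frac{|v|}{|z|}=\pm\frac{R_{\mu_t}}{U_{\mu_t}},\qquad R_\mu=\frac{v\cdot\nabla_vU_\mu}{|v|^2}-\frac{z\cdot\nabla_zU_\mu}{|z|^2}.
\]
Invariant potentials are even in $z$ and in $v$. Hence $|R_\mu-R_\nu|\le C\|U_\mu-U_\nu\|_{C^2}\le C'W_1(\mu,\nu)$. Moreover,
\[
R_{\nu_\psi}=(1-\alpha)\varphi'(|v|)/|v|-\alpha\kappa_\psi(z).
\]
By \eqref{eq:alpha} and Lemma~\ref{lem:lines}(b), $\pm R_{\nu_\psi}$ has a positive lower bound, uniform in $\psi$, near $B$ and on the sets $\{z\in\C p_l\}$. This gives (b) for small $\delta$.

Claim (a) is trivial for $V=-D$, so let $V=D$. On $A_\psi$, the spherical Hessian of $U_{\nu_\psi}$ in the $v$-directions is $(1-\alpha)\beta^2/d-\alpha\kappa^*<0$. The mixed terms vanish by symmetry. Together with Lemma~\ref{lem:lines}(a), this shows that the Hessian of $\log U_{\nu_\psi}$ is negative definite normal to $A_\psi$, uniformly in $\psi$. For small $\delta$ the same is true of $\log U_{\mu_t}$ on $A_{\psi(t)}$.

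Let $y\in A_{\psi(t)}$ be closest to $x\in\Sp$. The tangential part $\zeta$ of $x-y$ at $y$ is normal to $A_{\psi(t)}$. If $|x-y|\le2\delta$ and $\delta$ is small, then
\[
(x-y)\cdot\big(\mathsf V[\mu_t](x)-\mathsf V[\mu_t](y)\big)=\nabla_{\Sp}^2\log U_{\mu_t}(y)(\zeta,\zeta)+O(|x-y|^3)\le-c|x-y|^2.
\]
The characteristic through $y$ stays on the moving orbit, so (a) follows.
\end{proof}

\subsection{Moving the phase by small masses}

Fix $\delta$ as in Lemma~\ref{lem:trap}. For invariant $\mu$, the symmetry of the kernel gives $U_\mu(a_\psi)=\int u_\psi\dd\mu$. Since $|\partial_\psi a_\psi|=\frac16$, the phase satisfies
\begin{equation}\label{eq:phase}
\dot\psi=\pm\frac{36}{U_{\mu_t}(a_\psi)}\int_{\Sp}\partial_\psi u_\psi\dd\mu_t.
\end{equation}
The integrand vanishes on $B$, where $u_\psi=1$. It also vanishes on $A_\psi$, because there $u_\psi$ attains a maximum that is independent of $\psi$.

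Suppose that $\eta'=(1-m)\eta+m\rho$ and that $X_T(\supp\eta)\subset N$ for the flow of $\eta'$. Lemma~\ref{lem:trap} and \eqref{eq:phase} then give, for $t\ge T$,
\begin{equation}\label{eq:force}
\dot\psi=\pm\frac{36\,\delta m}{U_{\mu_t}(a_\psi)}\int_{\Sp}\partial_\psi u_\psi\dd(X_t)_\#\rho+e(t),\qquad|e(t)|\le Ce^{-c(t-T)},
\end{equation}
with $C$ independent of $\eta,\rho,m,T$.

We call $\eta$ \emph{absorbed} if its own flow satisfies $X_T(\supp\eta)\subset N$ for some $T\ge0$. By \eqref{eq:force} with $m=0$, its phase then has a limit $\psi_\infty(\eta)$.

Absorption is stable in the following sense. Let $\eta$ be absorbed, let $\eta_k\to\eta$ narrowly, and suppose that every neighborhood of $\supp\eta$ contains $\supp\eta_k$ for large $k$. Then $\eta_k$ is absorbed with the same $T$ for large $k$. Since the bound in \eqref{eq:force} is uniform, we also have $\psi_\infty(\eta_k)\to\psi_\infty(\eta)$.

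Put $\theta_l=2\pi l/3$ if $V=D$, and $\theta_l=2\pi l/3+\pi$ if $V=-D$.

\begin{lemma}\label{lem:steer}
Let $\eta$ be absorbed and $|\psi_\infty(\eta)-\theta_l|<\pi$. For every sufficiently small $m>0$ there is a smooth invariant probability density $\rho$ such that $\eta'=(1-m)\eta+m\rho$ is absorbed and $|\psi_\infty(\eta')-\theta_l|<1$.
\end{lemma}

\begin{proof}
Write $\chi=\psi-\theta_l$, and choose $\eps\in(0,\frac12)$ with $|\psi_\infty(\eta)-\theta_l|<\pi-3\eps$. Let $T$ be an absorption time of $\eta$, and take $T'\ge T$ with $\int_{T'}^\infty Ce^{-c(t-T)}\dd t<\eps$. The flow of $\eta$ then satisfies
\begin{equation}\label{eq:open}
X_T(\supp\eta)\subset N,\qquad|\chi(T')|<\pi-2\eps.
\end{equation}
Fix a unit vector $v_0\in\R^d$. For $s\in[0,1]$, let $\rho_s$ be the invariant probability measure on the orbit of $(\cos s\,p_l,\sin s\,v_0)$. For small $m$, \eqref{eq:open} also holds for the flow of $(1-m)\eta+m\rho_s$, for all $s$. Fix such an $m$.

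The added mass stays on orbits of points $(r(t)p_l,v(t))$. By \eqref{eq:force} and Lemma~\ref{lem:lines}(c),
\[
\dot\chi=-g(t)\sin\chi+e(t)\quad(t\ge T'),\qquad g\ge0,\qquad\int_{T'}^\infty|e|\dd t<\eps.
\]
Hence $|\chi|$ stays below $\pi-\eps$ after time $T'$, and it grows by less than $\eps$ on any later time interval.

If $s=0$, then $r(t)\equiv1$, so $g$ has a positive lower bound and $\chi(t)\to0$. Choose $T''\ge T'$ with $|\chi(T'')|<\frac12$. This inequality persists for some small $s>0$. For this $s$, the measure $(1-m)\eta+m\rho_s$ is absorbed by Lemma~\ref{lem:trap}(b), and $|\chi|<\frac12+\eps<1$ after time $T''$. By the stability of absorption, we may replace $\rho_s$ by a smooth invariant density supported close enough to its orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
The density $\eta_0=\rho_B$ is absorbed. Choose $l$ with $|\psi_\infty(\eta_0)-\theta_{l+1}|<\pi$. Since $1+2\pi/3<\pi$, Lemma~\ref{lem:steer} can be iterated. It yields absorbed smooth densities
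\[
\eta_j=(1-m_j)\eta_{j-1}+m_j\rho^{(j)},\qquad|\psi_\infty(\eta_j)-\theta_{l+j}|<1,\qquad j\ge1.
\]
After step $j$, choose $T_j\ge j$ such that the flow of $\eta_j$ satisfies
\begin{equation}\label{eq:stage}
X_{T_j}(\supp\eta_j)\subset N,\qquad|\psi(T_j)-\theta_{l+j}|<1.
\end{equation}
There is $\eps_j\in(0,1/j)$ such that \eqref{eq:stage} remains true for the flow of every invariant density within $L^1$-distance $\eps_j$ of $\eta_j$. In each later step $k$ we require $m_k\le2^{-k-1}\min_{1\le j<k}\eps_j$. Then $\eta_j$ converges in $L^1$ to a density $\eta$ with $\|\eta-\eta_j\|_{L^1}\le\eps_j$. So the flow of $\eta$ satisfies \eqref{eq:stage} for every $j$.

Since $\eta(\supp\eta_j)\to1$, Lemma~\ref{lem:trap} shows that $\eta$-almost every characteristic tends to $B$ and that $W_1(\mu_t,\nu_{\psi(t)})\to0$. The phase is continuous and unbounded above. Hence the limit set is the whole circle $\{\nu_\psi:\psi\in\R/2\pi\Z\}$. The initial measure \eqref{eq:data} has a density if $V=D$, and it has no atoms if $V=-D$.
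\end{proof}

\begin{rem}
The softmax normalization plays no role here. With $U_\mu$ in place of $\log U_\mu$, the same proof gives Theorem~\ref{thm:iso} for the ordinary Wasserstein gradient flow $\mathsf V[\mu]=\pm\nabla_{\Sp}U_\mu$.
\end{rem}

\section{Generic non-convergence for indefinite matrices}\label{sec:generic}

The previous construction needs a large symmetry group. For indefinite matrices the antipodal symmetry suffices, and non-convergence occurs for an open set of $D$.

Let $n=3$ and $V=-D$, and suppose that $D$ has distinct non-zero eigenvalues that are not all of one sign. We consider \emph{even} measures, that is, measures invariant under $x\mapsto-x$. For these, $U_\mu(x)=\int\cosh(x\cdot Dy)\dd\mu(y)$ does not change if $D$ is replaced by $-D$. We may thus assume
\[
D=\operatorname{diag}(d_1,d_2,d_3),\qquad d_1>d_2>0>d_3.
\]
Write $[x]=\frac12(\delta_x+\delta_{-x})$ and $\mathcal C=\{z\in\Sp:z\cdot Dz=0\}$. Even measures have $\E\ge1$, with equality if and only if $x\cdot Dy=0$ for all $x,y$ in the support. By the signature of $D$, this means $\mu=[z]$ with $z\in\mathcal C$. The sets $Z_i=\{[z]:z\in\mathcal C,\ z_i=0\}$, $i=1,2$, are finite and disjoint.

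\begin{thm}\label{thm:generic}
There is $\eps_0>0$ with the following property. In the space $\mathcal L$ of even probability measures with $\E<1+\eps_0$, equipped with the narrow topology, the initial measures whose limit set meets both $Z_1$ and $Z_2$ form a dense $G_\delta$ set.
\end{thm}

Non-atomic measures with full support also form a dense $G_\delta$ subset of $\mathcal L$, so the theorem applies to some of them. For $n>3$ it gives non-convergent solutions on the invariant sphere spanned by three suitable eigenvectors.

\subsection{Stationary configurations of low energy}

A \emph{configuration} is a measure $\sum_{i=1}^Mw_i[x_i]$ together with its weights $w_i>0$ and its atoms $(x_i)\in\Sp^M$, which may coincide. For fixed weights, \eqref{eq:flow} is the gradient flow of the analytic function $\E$ on $\Sp^M$ for the metric $2\sum_iw_iU_\mu(x_i)|\dot x_i|^2$. The \emph{index} of a critical point is the number of negative eigenvalues of its Hessian. As in \cite{GLPR}, we use two classical facts.
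\begin{itemize}
\item Every trajectory on $\Sp^M$ converges to a critical point \cite{Loj}.
\item The set $\mathcal B_k$ of initial points whose limit has index at least $k$ lies in a countable union of $C^1$ submanifolds of codimension at least $k$. This follows from the center-stable manifold theorem \cite[Theorem~III.7]{Shub}: cover these critical points by countably many of its neighborhoods, and pull the local manifolds back by integer times.
\end{itemize}

Fix $\tau$ with $1<\tau<\min_{z\in\mathcal C}\cosh|Dz|$, and call $x$ \emph{low} for $\mu$ if $U_\mu(x)<\tau$. For $z\in\mathcal C$, the critical points of $U_{[z]}$ are of two kinds. There is the great circle $\ell_z=\Sp\cap(Dz)^\perp$, on which $U_{[z]}=1$. There are also the non-degenerate maxima $\pm n_z=\pm Dz/|Dz|$, at which $U_{[z]}>\tau$.

By compactness, every $\mu\in\mathcal L$ is close to some $[z]$ with $z\in\mathcal C$ if $\eps_0$ is small. Then $|\nabla_{\Sp}U_\mu|$ has a uniform positive lower bound on $\{U_\mu=\tau\}$. On the other hand, $|\partial_tU_{\mu_t}|\le C\int|\mathsf V[\mu_t]|\dd\mu_t$ is uniformly small. Thus $U_{\mu_t}(X_t(x))$ has negative time derivative whenever it equals $\tau$. So for small $\eps_0$, \emph{low particles stay low}, and $\tau$ is never a critical value.

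The next lemma is proved in Appendix~\ref{app:index}.

\begin{lemma}\label{lem:index}
Let $\mu^j$ be stationary configurations with $\E(\mu^j)>1$ that converge narrowly to $[z]$, where $z\in\mathcal C$.
\begin{enumerate}
\item[(a)] If all atoms are low, then $z_i=0$ for some $i\in\{1,2\}$, and the index is at least $3-i$ for large $j$.
\item[(b)] If each $\mu^j$ has an atom that is not low, the index is at least $2$ for large $j$.
\item[(c)] Suppose that $\mu^j=(1-m_j)\sum_{i=1}^Mw_i[x_i^j]+m_j[p^j]$ with fixed $M$ and $w_i$, that $p^j$ is not low, and that the index is at most $2$. Then $z_1=0$.
\end{enumerate}
\end{lemma}

By (a) and (b), we may decrease $\eps_0$ so that every stationary configuration in $\mathcal L$ with index $0$ has energy $1$.

\subsection{Adding one light particle}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $O\subset\mathcal L$ be open and non-empty, and let $k\in\{1,2\}$. We show that $O$ contains configurations whose limits are arbitrarily close to $Z_{3-k}$. The open sets
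\[
\{\mu_0\in\mathcal L:\ \dist(\mu_t,Z_i)<1/q\text{ for some }t>q\},\qquad i=1,2,\quad q\in\mathbb N,
\]
are then dense, and Baire's theorem gives the result.

Choose a configuration $\sum w_i[x_i]$ in $O$ outside the null set $\mathcal B_1$. Its limit has index $0$, so it equals $[z^0]$ for some $z^0\in\mathcal C$. We may replace $O$ by its image at a late time, which is open and has the same limits. Hence we can assume that all $x_i$ and all points of $\ell_{z^0}$ are low.

Let $\Sigma_1=\ell_{z^0}$ and $\Sigma_2=\Sp$. For $m_j\downarrow0$, $x^j\in\Sp^M$ and $R_j\in SO(3)$, consider the family of initial configurations
\begin{equation}\label{eq:family}
(1-m_j)\sum_iw_i[x_i^j]+m_j[p],\qquad p\in R_j\Sigma_k.
\end{equation}
For almost every $(x^j,R_j)$, the whole family avoids $\mathcal B_{k+1}$. Indeed, the map $(x,R,p)\mapsto(x,Rp)$ on $\Sp^M\times SO(3)\times\Sigma_k$ is a submersion. The preimage of $\mathcal B_{k+1}$ thus has codimension at least $k+1$, and its projection along the $k$-dimensional factor $\Sigma_k$ is a null set. We choose such parameters with $(x^j,R_j)\to(x,\Id)$.

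For large $j$ the family lies in $O$, and all its limits have index at most $k$. By continuous dependence and monotonicity, the energy is arbitrarily close to $1$ for all large $j$ and $t$, uniformly in $p$. Let $p(t)$ and $x_1(t)$ be the positions of the added atom and of the first atom. As functions of $p$, the former is odd and the latter is even.

\emph{Case $k=1$.} For large $j$, all atoms are low at all times. For each $t$, the odd function $p\mapsto p(t)\cdot x_1(t)$ has a zero on the circle $R_j\Sigma_1$. By compactness, a configuration with the weights of \eqref{eq:family} and two orthogonal atoms has energy at least $1+c_j$ for some $c_j>0$. The sets $\{p:\E(\mu_t)\ge1+c_j\}$ are therefore non-empty, compact and decreasing in $t$. A point of their intersection gives a limit with energy above $1$, low atoms and index at most $1$. By Lemma~\ref{lem:index}(a), these limits approach $Z_2$ as $j\to\infty$.

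\emph{Case $k=2$.} For large $j$ and $t$, the measure $\mu_t$ is close to some $[z]$ with $z\in\mathcal C$. The atom $x_1(t)$ has mass at least $w_1/2$, so it is close to $\pm z$. Hence $y=Dx_1(t)$ satisfies $y_3\ne0$, and $\pm y/|y|$ is not low. By the Borsuk--Ulam theorem, the odd map
\[
\Sp\ni p\mapsto p(t)-\frac{p_3(t)}{y_3}\,y\in\R^2\times\{0\}
\]
has a zero, and at this zero $p(t)=\pm y/|y|$. The sets $\{p:p(t)\text{ is not low}\}$ are therefore non-empty, compact and decreasing in $t$. A point of their intersection gives a limit of index at most $2$ whose added atom is not low. By Lemma~\ref{lem:index}(c), these limits approach $Z_1$.
\end{proof}

\section{Convergence for singular positive semi-definite matrices}\label{sec:psd}

Let $D$ be positive semi-definite with null space $\mathcal N(D)\ne\{0\}$, and let $P$ be the orthogonal projection onto $\mathcal N(D)$. The minimal energy is $1$, and the minimizers are the measures concentrated on $\mathcal N(D)$ \cite[Theorem~3.4]{BKKRW}. In this case the basin of the minimizers can be found exactly. The argument parallels the entropy method of \cite{LR}, with $-\int\log|Px|\dd\mu$ in place of the entropy.

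\begin{thm}\label{thm:psd}
Let $V=-D$. The trajectory of $\mu_0$ converges to a minimizer if and only if $\mu_0(\{Px=0\})=0$. In that case the limit is the push-forward of $\mu_0$ under $x\mapsto Px/|Px|$. If moreover $\log|Px|\in L^1(\mu_0)$, then $\E(\mu_t)-1=o(1/t)$.
\end{thm}

\begin{proof}
Put $\gamma_\mu(x)=x\cdot\nabla\log U_\mu(x)$, so that $|\gamma_\mu|\le\|D\|$. Since $P\nabla U_\mu=0$,
\begin{equation}\label{eq:kernel}
\frac{\mathrm d}{\mathrm dt}PX_t=\gamma_{\mu_t}(X_t)\,PX_t.
\end{equation}
Thus $\{Px=0\}$ is invariant, which shows that the condition is necessary. Outside this set, the direction of $PX_t$ is constant.

Let $\bar x=\int y\dd\mu(y)$, and let $\operatorname{Var}(x)$ be the variance of $y\mapsto x\cdot Dy$ under $\mu$. The function $f(s)=\log U_\mu(sx)$ satisfies $f'(0)=x\cdot D\bar x$ and $f'(1)=\gamma_\mu(x)$. For $s\in[0,1]$, $f''(s)$ is the variance of $x\cdot Dy$ under a measure whose density with respect to $\mu$ is at least $e^{-2\|D\|}$. Therefore
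\[
\int\gamma_\mu\dd\mu\ge\bar x\cdot D\bar x+e^{-2\|D\|}\int\operatorname{Var}\dd\mu.
\]
Taylor's formula and $(x\cdot D\bar x)^2\le\|D\|\,\bar x\cdot D\bar x$ give
\[
\E(\mu)-1\le\bar x\cdot D\bar x+\tfrac12e^{\|D\|}\Big(\int\operatorname{Var}\dd\mu+\|D\|\,\bar x\cdot D\bar x\Big).
\]
Hence $\int\gamma_\mu\dd\mu\ge c(\E(\mu)-1)$ with $c>0$ depending only on $D$.

By \eqref{eq:kernel}, $\int_0^T\gamma_{\mu_t}(X_t(x))\dd t\le-\log|Px|$. For $\eps\in(0,1)$ we obtain
\[
c\int_0^T(\E(\mu_t)-1)\dd t\le\log(1/\eps)+T\|D\|\,\mu_0(\{|Px|<\eps\}).
\]
Divide by $T$, then let $T\to\infty$ and $\eps\to0$. Since the energy is monotone, it tends to $1$. All accumulation points of $\mu_t$ are therefore concentrated on $\mathcal N(D)$, so $|PX_t|\to1$ in $L^1(\mu_0)$. It follows that $X_t(x)\to Px/|Px|$ in $\mu_0$-measure. If $\log|Px|$ is integrable, the same estimate shows that the monotone function $\E(\mu_t)-1$ is integrable in time, and hence $o(1/t)$.
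\end{proof}

\section{Energy maximizers for arbitrary symmetric matrices}\label{sec:max}

Let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme eigenvalues of $D$. The maximizers were found in \cite{BKKRW} when $\lambda_{\max}\ge|\lambda_{\min}|$ or $\lambda_{\max}\le0$. For the remaining matrices, \cite[Remark~3.5]{BKKRW} compares two candidates. We show that one of these two is always optimal.

\begin{thm}\label{thm:max}
Let $D\ne0$ be symmetric and put $E^*=\max\{e^{\lambda_{\max}},\cosh\lambda_{\min}\}$. Then $\max\E=E^*$, and the maximizers are exactly the following measures:
\begin{itemize}
\item $\delta_z$ with $Dz=\lambda_{\max}z$, if $E^*=e^{\lambda_{\max}}$;
\item $\frac12(\delta_z+\delta_{-z})$ with $Dz=\lambda_{\min}z$, if $E^*=\cosh\lambda_{\min}$.
\end{itemize}
\end{thm}

\begin{proof}
The listed measures have energy $E^*$. The case $\lambda_{\min}\ge0$ is contained in \cite[Theorem~3.1]{BKKRW}. So let $b=-\lambda_{\min}>0$ and $a=\max\{\lambda_{\max},0\}$; then $E^*=\max\{e^a,\cosh b\}$. Split $D=D_+-D_-$ into its positive and negative parts, and write $e^{x\cdot Dy}=K(x,y)-L(x,y)$ with
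\[
K(x,y)=e^{x\cdot D_+y}\cosh(x\cdot D_-y),\qquad L(x,y)=e^{x\cdot D_+y}\sinh(x\cdot D_-y).
\]
Both kernels are positive semi-definite, by power series expansion and the Schur product theorem.

Let $s\in[0,1]$ be the squared length of the projection of $x$ onto the range of $D_-$. Then
\begin{equation}\label{eq:diag}
K(x,x)\le e^{a(1-s)}\cosh(bs)\le E^*,
\end{equation}
because the middle term is strictly log-convex in $s$. By the Cauchy--Schwarz inequality, $K\le E^*$ everywhere. Hence $\E(\mu)\le\iint K\dd\mu\dd\mu\le E^*$.

Equality forces $K=E^*$ on $\supp\mu\times\supp\mu$ and $\iint L\dd\mu\dd\mu=0$. By \eqref{eq:diag}, every point of the support is then of one of two kinds. Either it is an eigenvector for $a>0$ and $E^*=e^a$, or it is an eigenvector for $-b$ and $E^*=\cosh b$. Two points of different kinds have $K=1<E^*$, so only one kind occurs. For the first kind, $K(x,y)=e^a$ gives $x=y$. For the second, $K(x,y)=\cosh b$ gives $x=\pm y$, so $\mu=w\delta_z+(1-w)\delta_{-z}$. Then $\iint L\dd\mu\dd\mu=(2w-1)^2\sinh b$, which forces $w=\frac12$.
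\end{proof}

\section{Conclusion}\label{sec:concl}

The passage to subsequences in \cite[Corollary~2.11]{BKKRW} cannot be avoided, for either sign of the value matrix. Analyticity of the kernel forces convergence for every finite number of tokens, but not in the mean-field limit. Table~\ref{tab} collects our results on the dynamics. On the variational side, Theorem~\ref{thm:max} together with \cite{BKKRW,KBKKR} determines all global minimizers and maximizers for every symmetric matrix.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Property of $D$ & $V$ & Initial measure & Behavior\\
\midrule
$\beta\Id$, $\beta\ne0$, $n\ge7$ & $D$ & a suitable $L^1$ density & limit set is a circle\\
$\beta\Id$, $\beta\ne0$, $n\ge7$ & $-D$ & a suitable non-atomic measure & limit set is a circle\\
generic indefinite, $n=3$ & $-D$ & generic even, low energy & no limit\\
singular positive semi-definite & $-D$ & no mass on the range of $D$ & converges to a minimizer\\
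\bottomrule
\end{tabular}
\caption{Large-time behavior according to Theorems~\ref{thm:iso}, \ref{thm:generic} and \ref{thm:psd}.}\label{tab}
\end{table}

Three questions are not settled here. First, the density in Theorem~\ref{thm:iso} is highly symmetric and is only shown to be integrable. We do not know whether trajectories with bounded or smooth initial densities always converge. Second, the isotropic case remains open for $2\le n\le6$. Third, for anisotropic positive definite $D$ and $V=-D$, we have neither proved nor disproved that every initial density converges to the minimizer of \cite{KBKKR}.

\appendix
\section{Proof of Lemma~\ref{lem:index}}\label{app:index}

We vary the atoms along the group that preserves $x\cdot Dy$. Let $H$ be a matrix such that $DH$ is antisymmetric, and move $x$ to $e^{sH}x/|e^{sH}x|$. Then $t=x\cdot Dy$ becomes $t\,e^{-L_s(x)-L_s(y)}$, where $L_s(x)=\log|e^{sH}x|$. At $s=0$,
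\[
\partial_sL_s=x\cdot Hx,\qquad\partial_s^2L_s=|Hx|^2+x\cdot H^2x-2(x\cdot Hx)^2.
\]
For an even measure $\mu$, put $Q(\mu)=\iint t\sinh t\dd\mu\dd\mu$. If $Q>0$, let $\sigma$ be the marginal of the probability measure $Q^{-1}t\sinh t\dd\mu(x)\dd\mu(y)$. Since $t^2\cosh t\le Ct\sinh t$ for $|t|\le\|D\|$, the derivatives of the energy at $s=0$ satisfy
\begin{align}
\E'&=-2Q\int x\cdot Hx\dd\sigma,\label{eq:first}\\
\E''&\le Q\int\Big(C(x\cdot Hx)^2-2\big(|Hx|^2+x\cdot H^2x\big)\Big)\dd\sigma.\label{eq:second}
\end{align}
The matrices $H_{ik}=d_ie_ke_i^T-d_ke_ie_k^T$ are admissible, and $x\cdot H_{ik}x=(d_i-d_k)x_ix_k$.

\begin{proof}[Proof of (a)]
Since $\E(\mu^j)>1$, we have $Q(\mu^j)>0$. Let $\sigma$ be an accumulation point of the marginals $\sigma^j$. The atoms of $\mu^j$ are low critical points of $U_{\mu^j}$, so $\sigma$ is supported on $\ell_z$. By stationarity and \eqref{eq:first}, $\int x_ix_k\dd\sigma=0$ for $i\ne k$. Hence
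\[
0=\int x_3\,(x\cdot Dz)\dd\sigma=d_3z_3\int x_3^2\dd\sigma.
\]
On $\mathcal C$ we have $z_3\ne0$ and $(z_1,z_2)\ne0$. So $\sigma$ is supported on the single antipodal pair $\ell_z\cap\{x_3=0\}$. Since $\int x_1x_2\dd\sigma=0$, this pair is $\pm e_i$ with $i\in\{1,2\}$, and then $z_i=0$. The number $i$ is determined by $z$, so $\sigma^j\to[e_i]$.

For $H=\sum_{k>i}c_kH_{ik}$ with $(c_k)\ne0$, we have $e_i\cdot He_i=0$ and
\[
|He_i|^2+e_i\cdot H^2e_i=\sum_{k>i}c_k^2\,d_i(d_i-d_k)>0.
\]
By \eqref{eq:second}, for large $j$ the second variation is negative definite on this space of dimension $3-i$.
\end{proof}

\begin{proof}[Proof of (b)]
An atom $p^j$ that is not low is a critical point of $U_{\mu^j}$ with value at least $\tau$. Up to sign it therefore tends to $n_z$. Since $n_z\perp z$, its weight $m_j$ tends to $0$. The Hessian of the energy with respect to this atom is $2m_j\nabla_{\Sp}^2U_{\mu^j}(p^j)+O(m_j^2)$, which is negative definite for large $j$.
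\end{proof}

\begin{proof}[Proof of (c)]
As in (b), $m_j\to0$. After changing signs, $p^j\to n_z$ and $x_i^j\to z$. Put $Q_j=Q\big(\sum_iw_i[x_i^j]\big)$.

We first show that $Q_j=o(m_j)$. Choose $z'$ with $z'\cdot Dz=1$, and let $Hx=(z'\cdot Dx)z-(z\cdot Dx)z'$. Then $DH$ is antisymmetric and $Hz=z$. Move the atoms $x_i^j$ by $H$ and keep $p^j$ fixed. Their tangential velocities tend to $0$, and $x_i^j\cdot Hx_i^j\to1$. Stationarity and \eqref{eq:first} give $0=-(2+o(1))Q_j+o(m_j)$, as claimed.

Next move the atoms $x_i^j$ by $H_{12}$ with parameter $s$, and let the last atom $p$ vary freely. Call the resulting energy $E_j(s,p)$, and let $z(s)\in\mathcal C$ be the image of $z$. The interactions among the $x_i^j$ contribute $O(Q_j)$ to $E_j-1$ in $C^2$, and the self-interaction of $p$ contributes $O(m_j^2)$. Therefore
\[
\frac{E_j(s,p)-1}{2m_j}\longrightarrow\cosh\big(z(s)\cdot Dp\big)-1\qquad\text{in $C^2$ near }(0,n_z).
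\]
The limit thus has a critical point of index at most $2$ at $(0,n_z)$. For each $s$ it has a non-degenerate maximum in $p$ at $n_{z(s)}$, which accounts for two negative directions. Taking the Schur complement, we see that $s\mapsto\cosh|Dz(s)|$ has zero first derivative and non-negative second derivative at $s=0$.

Up to a scalar factor, $z(s)=\big(\cos\theta/\sqrt{d_1},\ \sin\theta/\sqrt{d_2},\ 1/\sqrt{|d_3|}\big)$ with $\theta=\theta_0+s\sqrt{d_1d_2}$. Hence
\[
|Dz(s)|^2=\frac{d_1\cos^2\theta+d_2\sin^2\theta+|d_3|}{d_1^{-1}\cos^2\theta+d_2^{-1}\sin^2\theta+|d_3|^{-1}}.
\]
Since $d_1>d_2$, this has positive derivative with respect to $\cos^2\theta$. The two conditions at $s=0$ therefore force $\cos\theta_0=0$, that is, $z_1=0$.
\end{proof}

\end{document}
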